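\documentclass[showpacs,preprintnumbers,amsmath,amssymb,aps,prd]{revtex4}
\usepackage{amsfonts}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Phase transition of rotating $f(R)$ AdS black holes and an exact criterion for the divergence of thermodynamic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The divergence of thermodynamic curvature in the grand canonical ensemble is investigated for an arbitrary fundamental relation with any number of charges. We derive the complete singular part of the Weinhold and Ruppeiner scalar curvatures at a simple divergence of the specific heat $C_\Phi$. The leading behavior is $(T-T_s)R^W\to-\frac14\chi^{ij}\partial_i\partial_jT_s$, where $T_s(\Phi)$ is the temperature at which $C_\Phi$ diverges and $\chi^{ij}$ is the inverse adiabatic susceptibility. Together with the next term, this gives a necessary and sufficient condition for each curvature to diverge. For a single charge, the Weinhold curvature stays bounded if and only if the divergence locus of $C_\Phi$ is straight in both the $T-\Phi$ and $S-Q$ planes. The same holds for the Ruppeiner curvature with $M$ in place of $S$. Moreover, we apply the criterion to constant curvature $f(R)$ AdS black holes, with charge and rotation in four dimensions and with all angular velocities $|\Omega_i|l<1$ in higher dimensions. It is proved that they have no critical point, that the specific heat diverges at most once, and that both curvatures have a positive double pole exactly there.
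\end{abstract}

\maketitle

\section{Introduction}
$f(R)$ gravity is among the simplest extensions of Einstein gravity and is widely used in cosmology and black hole physics. Reviews can be found in Refs.~\cite{Felice,Capozziello,Odintsov}. Its constant curvature sector contains static~\cite{Moon} and rotating~\cite{Larranaga,Cembranos} AdS black holes, whose thermodynamics is known exactly.

Li and Mo~\cite{LiMo} studied the four-dimensional static charged solution in the grand canonical ensemble. They found no critical point, and found that $C_\Phi$ diverges only for $\Phi<b=1+f'(R_0)$. They also reported that the Weinhold~\cite{Weinhold} and Ruppeiner~\cite{Ruppeiner} scalar curvatures diverge at the same place as $C_\Phi$. In Einstein gravity this coincidence has been observed by direct calculation for RN-AdS~\cite{Aman1} and Kerr-Newman-AdS~\cite{Sahay} black holes. Dolan~\cite{Dolan} established it for static charged and for singly spinning AdS black holes in all dimensions.

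The coincidence was proposed as a general rule in Ref.~\cite{Liu}. Arguments for the rule were given by Bravetti and Nettel~\cite{Bravetti} for two thermodynamic variables, and by Mansoori, Mirza and Fazel~\cite{Mansoori1,Mansoori2} for any number of variables. They show that the denominator of the curvature vanishes where the specific heat diverges, but they do not determine when the numerator cancels this zero. Cancellation does occur, since the Weinhold metric of singly spinning Myers-Perry black holes is flat~\cite{Aman2}. Later work, on two-dimensional state spaces, obtained universal critical amplitudes~\cite{Wei,Rafiee,Hu} and the orders of the poles of a normalized curvature~\cite{Zhang}.

In this paper, we determine the numerator for any number of charges. It turns out to be fixed by the shape of the spinodal, namely the surface on which $C_\Phi$ diverges. The main results are Eqs.~(\ref{law}) and (\ref{residue}), and the necessary and sufficient condition (\ref{criterion}) that follows from them. They allow us to extend the conclusions of Ref.~\cite{LiMo} to rotating black holes with arbitrarily many independent spins, and to obtain the order, sign and strength of the divergence as well.

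The paper is arranged as follows. In Sec.~\ref{sec:2} we collect the thermodynamic quantities of the rotating solutions. Their phase structure is obtained in Sec.~\ref{sec:3}. The general criterion is derived in Sec.~\ref{sec:4} and applied to the black holes in Sec.~\ref{sec:5}. Sec.~\ref{sec:6} contains the conclusions.

\section{Review of rotating black hole solutions in the $R+f(R)$ gravity with constant curvature}
\label{sec:2}
Consider $R+f(R)$ gravity in $D\geq4$ dimensions, with a Maxwell field when $D=4$. Let $R_0<0$ satisfy
\begin{equation}
D\,[R_0+f(R_0)]=2bR_0,\qquad b=1+f'(R_0)>0.
\end{equation}
For metrics with $R=R_0$, the field equations are those of Einstein gravity with Newton constant $1/b$ and AdS radius $l=\sqrt{-D(D-1)/R_0}$. The mass, the angular momenta and the Wald entropy~\cite{Wald} are $b$ times their values in Einstein gravity. We keep $R_0$ fixed, choose units with $l=1$, and consider only states with $T>0$.

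For $D=4$ the charged rotating solution is the Kerr-Newman-AdS metric~\cite{Larranaga,Cembranos}. With the charge normalized as in Ref.~\cite{LiMo}, the mass formula of Ref.~\cite{Caldarelli} becomes
\begin{equation}
M^2=M_0^2+\frac{1+s}{s}J^2,\qquad M_0=\frac{b\,(s+s^2+Q^2)}{2\sqrt s},\qquad s=\frac{S}{\pi b}.\label{mass}
\end{equation}
When $J=0$, one has $s=r_+^2$ and Eq.~(\ref{mass}) describes the static solution of Refs.~\cite{Moon,LiMo}.

For general $D$ the Kerr-AdS metric~\cite{GLPP} has $n=\lfloor(D-1)/2\rfloor$ rotation parameters $|a_i|<1$. Its thermodynamic quantities follow from Ref.~\cite{GPP} as
\begin{eqnarray}
2\pi T&=&\sum_{i=1}^n\frac{r_+(1+r_+^2)}{r_+^2+a_i^2}+(D-1-2n)\frac{1+r_+^2}{2r_+}-\frac1{r_+},\label{KT}\\
S&=&\frac{b\,\omega}{4}\,r_+^{D-2-2n}\prod_{i=1}^n\frac{r_+^2+a_i^2}{1-a_i^2},\\
\Omega_i&=&\frac{a_i(1+r_+^2)}{r_+^2+a_i^2},\qquad J_i=\frac{S\,a_i(1+r_+^2)}{2\pi r_+(1-a_i^2)},\label{KJ}
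\end{eqnarray}
where $\omega$ is the area of the unit $(D-2)$-sphere. They obey $dM=TdS+\sum_i\Omega_idJ_i$. The grand canonical ensemble is defined for $|\Omega_i|<1$~\cite{Hawking}, and for $D>4$ we work in this range.

\section{Phase transition of rotating $f(R)$ AdS black holes in grand canonical ensemble}
\label{sec:3}
We begin with $D=4$ and introduce
\begin{equation}
\varphi=\frac{\Phi}{b},\quad \epsilon=1-\Omega^2,\quad \sigma=s(1+s),\quad h=1+2s,\quad v=1+\epsilon s,\quad z=\frac{\epsilon\sigma}{v}.
\end{equation}
Eq.~(\ref{mass}) gives $\Omega=(1+s)J/(sM)$ and $\Phi=bQM_0/(\sqrt s\,M)$. Hence $M_0/M=\sqrt{v/(1+s)}$ with $v>0$, and $Q=\varphi\sqrt{\sigma/v}$. Since $M-\Omega J=M_0^2/M$, the Legendre transform of the mass is
\begin{equation}
H=M-\Omega J-\Phi Q=\frac b2\left(\sqrt{\sigma v}-\varphi^2\sqrt{\frac\sigma v}\right).\label{H}
\end{equation}
Let a prime denote $\partial/\partial s$ at fixed $\Omega$ and $\Phi$. Using $\sigma'=h$, $4\sigma=h^2-1$ and $z'=z(h-z)/\sigma$, one obtains
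\begin{eqnarray}
T&=&\frac{v(h+z)-\varphi^2(h-z)}{4\pi\sqrt{\sigma v}},\label{T4}\\
\left(\frac{\partial T}{\partial S}\right)_{\Omega,\Phi}&=&\frac{T}{C_{\Omega,\Phi}}=\frac{\varphi^2Y-vX}{8\pi^2b\,\sigma^{3/2}v^{1/2}},\label{TS4}
\end{eqnarray}
where
\begin{equation}
X=1-2hz+z^2=(1-z)^2-4sz,\qquad Y=1+2hz-3z^2.
\end{equation}
When $\Omega=0$, one has $z=s$, and these equations reduce to $T=(1+3s-\varphi^2)/(4\pi\sqrt s)$ and $C_\Phi=2S(1+3s-\varphi^2)/(3s-1+\varphi^2)$, in agreement with Ref.~\cite{LiMo}.

Suppose first that $|\Omega|<1$. Then $0<z\leq s$, because $s-z=s\Omega^2/v$. It follows that $h-z>1$, $z'>0$, $X<1$ and $Y>1$, and therefore
\begin{equation}
(vX)'=\epsilon X-4zv-2\epsilon(h-z)^2<0.
\end{equation}
If $X\geq0$, then $(1-z)^2\geq4z^2$, which forces $z\leq1/3$. Since $z\to\infty$ as $s\to\infty$, the function $vX$ decreases from $1$ and has exactly one zero $s_0$. For $0<s\leq s_0$ we also have $Y'=4z+(2h-6z)z'>0$. Thus $vX/Y$ has a strictly negative derivative on this interval, where it falls from $1$ to $0$. It is negative for $s>s_0$.

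Consequently Eq.~(\ref{TS4}) is positive for all $s$ when $\varphi^2\geq1$. When $\varphi^2<1$ it has exactly one zero, at which $(\partial^2T/\partial S^2)_{\Omega,\Phi}>0$. The temperature there is positive, since $v(h+z)>h-z$.

Suppose next that $|\Omega|\geq1$, so that $z\leq0$. By Eq.~(\ref{T4}), $T>0$ requires $\varphi^2<v$. Also $X\geq1$ and $X-Y=4z(z-h)\geq0$. Hence $\varphi^2Y<vX$, and the specific heat is finite and negative.

\emph{So in four dimensions $C_{\Omega,\Phi}$ diverges if and only if $|\Omega|<1$ and $|\Phi|<b$. It then diverges exactly once, at a nondegenerate minimum of the temperature. The $T-S$ curve has no critical point for any $\Omega$ and $\Phi$.}

We now turn to general $D$. Eq.~(\ref{KJ}) gives
\begin{equation}
1-\Omega_i^2=\frac{(1-a_i^2)(r_+^4-a_i^2)}{(r_+^2+a_i^2)^2}.
\end{equation}
Thus $|\Omega_i|<1$ means $|a_i|<\min(1,r_+^2)$. On this interval $|a_i|<r_+$, and $\Omega_i$ increases with $a_i$ from $-1$ to $1$. The states are therefore labeled by $\rho=\ln r_+\in\mathbb R$ and $\Omega_i\in(-1,1)$. Define $\nu=D-2-n\geq1$ and
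\begin{equation}
\beta_i=\sqrt{\cosh^2\rho-\Omega_i^2}=\frac{r_+^2-a_i^2}{r_+^2+a_i^2}\cosh\rho,\qquad
y_i=\frac1{\beta_i-\sinh\rho}=\frac{r_+^2+a_i^2}{r_+(1-a_i^2)}>0.
\end{equation}
Then Eqs.~(\ref{KT})-(\ref{KJ}) can be rewritten as
\begin{equation}
2\pi T=\nu\cosh\rho+\sinh\rho+\sum_i\beta_i,\qquad S=\frac{b\,\omega}4e^{\nu\rho}\prod_iy_i,\qquad J_i=\frac{S\,\Omega_iy_i}{2\pi}.\label{rho}
\end{equation}
Differentiating at fixed $\Omega_i$, with $\partial_\rho\ln y_i=\cosh\rho/\beta_i$, one finds
\begin{eqnarray}
K&\equiv&\partial_\rho\ln S=\nu+\sum_i\frac{\cosh\rho}{\beta_i}>0,\label{K}\\
2\pi\,\partial_\rho T&=&K\sinh\rho+\cosh\rho,\\
2\pi\,\partial_\rho^2T&=&\nu\cosh\rho+\sinh\rho+\sum_i\frac{\sinh^4\rho+(1-\Omega_i^2)\cosh2\rho}{\beta_i^3}>0.\label{convex}
\end{eqnarray}
The temperature is positive and strictly convex in $\rho$, and it tends to infinity as $\rho\to\pm\infty$. \emph{So in every dimension, and for all $|\Omega_i|<1$, the specific heat}
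\begin{equation}
C_\Omega=\frac{2\pi TSK}{K\sinh\rho+\cosh\rho}
\end{equation}
\emph{diverges exactly once, at a nondegenerate minimum of the temperature, and there is no critical point.} With a single spin, the condition $K\tanh\rho=-1$ reproduces the spinodal of Ref.~\cite{Dolan}.

\section{Thermodynamic geometry with an arbitrary number of charges}
\label{sec:4}
In this section $M(S,Q_1,\ldots,Q_n)$ is any smooth function with $T>0$ and with $\partial^2M/\partial Q_i\partial Q_j$ invertible. Angular momenta are counted among the charges. Then $(S,\Phi^i)$ are local coordinates, and $H=M-\Phi^iQ_i$ satisfies $dH=TdS-Q_id\Phi^i$. A dot denotes $\partial/\partial S$ at fixed $\Phi^i$, and $\partial_i=\partial/\partial\Phi^i$. We define
\begin{equation}
\lambda=\dot T=\frac{T}{C_\Phi},\qquad \chi_{ij}=\partial_iQ_j=-\partial_i\partial_jH,\qquad w=\ln|\det\chi|.
\end{equation}
Indices are raised with the inverse $\chi^{ij}$ of the adiabatic susceptibility. The trace, the scalar product, $|\cdot|^2$, $\nabla$ and $\Delta$ all refer to $\chi_{ij}$. Since every quantity derives from $H$, the array $\partial_k\chi_{ij}$ is totally symmetric, and
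\begin{equation}
\dot Q_i=-\partial_iT,\qquad\dot\chi_{ij}=-\partial_i\partial_jT,\qquad
\ddot w=-|\dot\chi|^2-\chi^{ij}\partial_i\partial_j\lambda,\qquad
\Delta=\chi^{ij}\partial_i\partial_j-\tfrac12\nabla w\cdot\nabla.\label{ids}
\end{equation}

Weinhold's metric is the Hessian of $M$, and Ruppeiner's metric is conformal to it~\cite{Salamon}. In the present coordinates they take the familiar block diagonal form
\begin{equation}
ds_W^2=dT\,dS+d\Phi^idQ_i=\lambda\,dS^2+\chi_{ij}d\Phi^id\Phi^j,\qquad ds_R^2=\frac{ds_W^2}T.\label{metric}
\end{equation}
We take the curvature of a sphere to be positive, as in Refs.~\cite{Aman1,Dolan}. This is opposite to the convention of Refs.~\cite{Sahay,Wei}.

Write $\lambda=\eta N^2$ with $\eta=\pm1$, and let $\Theta_{ij}=\dot\chi_{ij}/(2N)$. The standard decomposition along the surfaces of constant $S$, whose scalar curvature we call $R_\chi$, gives
\begin{eqnarray}
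R^W&=&R_\chi-\frac{2\Delta N}N-\eta\left[(\tr\Theta)^2+|\Theta|^2+\frac2N\,\partial_S\tr\Theta\right]\nonumber\\
&=&R_\chi+\frac{|\nabla\lambda|^2+\dot w\dot\lambda}{2\lambda^2}-\frac1\lambda\left[\Delta\lambda+\ddot w+\frac{\dot w^2+|\dot\chi|^2}4\right].
\end{eqnarray}
With Eq.~(\ref{ids}), this becomes
\begin{equation}
R^W=\frac{A}{2\lambda^2}+\frac{B}{4\lambda}+R_\chi,\qquad
A=|\nabla\lambda|^2+\dot w\dot\lambda,\qquad
B=3|\dot\chi|^2-\dot w^2+2\nabla w\cdot\nabla\lambda.\label{RW}
\end{equation}
When $n=1$, Eq.~(\ref{RW}) reduces to the formula of Ref.~\cite{Bravetti}.

Let $\mathcal D=\partial_S+\nabla T\cdot\nabla$, which is the entropy derivative at fixed charges. In the Weinhold metric, the squared gradient of $T$ is $\mathcal DT$ and its Laplacian is $\frac12\mathcal D(\ln|\lambda|-w)$. The conformal transformation of the scalar curvature then yields, as in Ref.~\cite{Dolan},
\begin{equation}
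R^R=TR^W+\frac n2\left(\frac{\mathcal D\lambda}\lambda-\mathcal Dw\right)-\frac{n(n+3)}4\,\frac{\mathcal DT}T.\label{RR}
\end{equation}
Both curvatures are thus polynomials in $C_\Phi$ of degree at most two with smooth coefficients, and they are finite away from the spinodal $\lambda=0$. It remains to evaluate the coefficients there. For general metrics that degenerate on a hypersurface, the singular behavior is known to be governed by a type of second fundamental form~\cite{Kossowski}. We shall express the singular terms through the phase diagram itself.

Consider a point of the spinodal with $\dot\lambda\neq0$, which we call a fold. Nearby, the spinodal is a graph $S=S_s(\Phi)$. Let $T_s(\Phi)$, $Q^s_k(\Phi)$ and $M_s(\Phi)$ be the values of $T$, $Q_k$ and $M$ on it, and put
\begin{equation}
u_i=\partial_iS_s,\qquad u_{ij}=\partial_i\partial_jS_s,\qquad P_{ij}=\partial_i\partial_jT_s.
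\end{equation}
Differentiating $\lambda(S_s(\Phi),\Phi)=0$ once and twice gives, on the spinodal,
\begin{equation}
\partial_i\lambda=-\dot\lambda u_i,\qquad
\partial_i\partial_j\lambda=-\dot\lambda u_{ij}-u_i\partial_j\dot\lambda-u_j\partial_i\dot\lambda-\ddot\lambda u_iu_j.\label{dl}
\end{equation}
Because $\lambda=0$, one has $\partial_iT_s=\partial_iT$. A second differentiation gives
\begin{equation}
P_{ij}=-\dot\chi_{ij}-\dot\lambda u_iu_j,\qquad\tr P=-\dot w-\dot\lambda|u|^2,\qquad A=-\dot\lambda\,\tr P.\label{P}
\end{equation}
Taylor's theorem at fixed $\Phi^i$ gives $T-T_s=\lambda^2[1+O(\lambda)]/(2\dot\lambda)$. Substituting these relations into Eqs.~(\ref{RW}) and (\ref{RR}), we find on both sides of the spinodal
\begin{equation}
\lim\,(T-T_s)R^W=\lim\frac{T-T_s}{T_s}R^R=\mathcal A,\qquad
\mathcal A\equiv-\frac14\chi^{ij}\partial_i\partial_jT_s=\frac14\left(\dot w+\frac{|\nabla\lambda|^2}{\dot\lambda}\right).\label{law}
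\end{equation}
\emph{So each curvature has a double pole in $S-S_s$ at a fold if and only if $\chi^{ij}\partial_i\partial_jT_s\neq0$.}

If $\tr P=0$ at the point considered, a simple pole may remain. To describe it, define
\begin{eqnarray}
L_{ij}&=&\left(\frac{\partial\lambda}{\partial S}\right)_Q\partial_i\partial_jS_s+\left(\frac{\partial\lambda}{\partial Q_k}\right)_S\partial_i\partial_jQ^s_k,\\
\tilde L_{ij}&=&\left(\frac{\partial\lambda}{\partial M}\right)_Q\partial_i\partial_jM_s+\left(\frac{\partial\lambda}{\partial Q_k}\right)_M\partial_i\partial_jQ^s_k.
\end{eqnarray}
Up to normalization, $P$, $L$ and $\tilde L$ are the second fundamental forms of the spinodal in the spaces $(T,\Phi^i)$, $(S,Q_i)$ and $(M,Q_i)$ respectively. On the spinodal,
\begin{eqnarray}
d\lambda&=&\dot\lambda\left[dS-u^k(dQ_k+\partial_kT\,dS)\right],\nonumber\\
\partial_iQ_k^s&=&\chi_{ik}-u_i\partial_kT_s,\nonumber\\
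\partial_i\partial_jQ_k^s&=&\partial_k\chi_{ij}+\dot\chi_{ik}u_j-u_iP_{jk}-u_{ij}\partial_kT_s,\nonumber\\
\partial_i\partial_jM_s&=&Tu_{ij}+\Phi^k\partial_i\partial_jQ_k^s+\chi_{ij}.
\end{eqnarray}
The last line follows by differentiating the first law. Writing $P_{uu}=P_{ij}u^iu^j$ and using Eq.~(\ref{P}), one obtains
\begin{equation}
\tr L=\dot\lambda\left(\chi^{ij}u_{ij}-u\cdot\nabla w+2P_{uu}+\dot\lambda|u|^4\right),\qquad
\tr\tilde L=\tr L+\frac{n\,\mathcal D\lambda}T.\label{trL}
\end{equation}

On the other hand, $A=0$ at this point, so $\lambda R^W\to\dot A/(2\dot\lambda)+B/4$ at fixed $\Phi^i$. Here $\dot w=-\dot\lambda|u|^2$, and Eqs.~(\ref{ids}), (\ref{dl}) and (\ref{P}) give
\begin{eqnarray}
\dot A&=&-\dot\chi_{ij}\nabla^i\lambda\nabla^j\lambda+2\nabla\lambda\cdot\nabla\dot\lambda+\ddot w\dot\lambda+\dot w\ddot\lambda
=\dot\lambda\left(\dot\lambda P_{uu}+\dot\lambda^2|u|^4-|\dot\chi|^2+\dot\lambda\chi^{ij}u_{ij}\right),\nonumber\\
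B&=&3|\dot\chi|^2-\dot\lambda^2|u|^4-2\dot\lambda\,u\cdot\nabla w,\nonumber\\
|\dot\chi|^2&=&|P|^2+2\dot\lambda P_{uu}+\dot\lambda^2|u|^4.
\end{eqnarray}
The terms containing $\nabla\dot\lambda$ and $\ddot\lambda$ have canceled in $\dot A$. Comparing with Eq.~(\ref{trL}) and using Eq.~(\ref{RR}), we find that when $\tr P=0$ the limits at fixed $\Phi^i$ are
\begin{equation}
\lim\lambda R^W=\frac14\left(|P|^2+2\tr L\right),\qquad
\lim\lambda R^R=\frac T4\left(|P|^2+2\tr\tilde L\right).\label{residue}
\end{equation}

Near a fold, $(\lambda,\Phi^i)$ are coordinates, and $\lambda^2R^W$ and $\lambda^2R^R$ are smooth. A curvature is therefore bounded precisely when the first two Taylor coefficients of this product in $\lambda$ vanish identically, and it then extends smoothly across the spinodal. \emph{So the necessary and sufficient conditions for bounded curvature near a fold are}
\begin{equation}
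\begin{array}{lll}
R^W:\quad&\tr P=0,\quad&|P|^2+2\tr L=0,\\[2pt]
R^R:\quad&\tr P=0,\quad&|P|^2+2\tr\tilde L=0,
\end{array}\label{criterion}
\end{equation}
\emph{to be satisfied on a neighborhood of the point within the spinodal.}

For $n=1$ the conditions read $P=L=0$ and $P=\tilde L=0$. \emph{With one charge, $R^W$ is bounded near a fold if and only if the spinodal is locally a straight line in both the $T-\Phi$ and $S-Q$ planes. Likewise, $R^R$ is bounded if and only if it is locally straight in both the $T-\Phi$ and $M-Q$ planes.}

This accounts for the exception mentioned in the Introduction. For singly spinning Myers-Perry black holes with $D\geq6$, scale invariance makes the spinodal a ray in the $T-\Omega$ and $S-J$ planes. In the $M-J$ plane it is the curve $M\propto|J|^{(D-3)/(D-2)}$. Accordingly $R^W$ is bounded while $R^R$ diverges, as was found in Ref.~\cite{Aman2}.

Both curvatures can also remain bounded, even at the edge of a stable phase. For example,
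\begin{equation}
M=e^{S+Q}+\frac{Q^3}6\label{toy}
\end{equation}
is strictly convex for $Q>0$, and $C_\Phi=1+T/Q$ diverges on $Q=0$, where $\Phi=T$. With $x=S+Q$ the metrics are $ds_W^2=e^xdx^2+Q\,dQ^2$ and $ds_R^2=dx^2+e^{-x}Q\,dQ^2$. Hence $R^W=0$ and $R^R=-1/2$. The correspondence between the divergences of specific heat and curvature thus cannot hold without a further hypothesis.

Eq.~(\ref{law}) supplies two convenient hypotheses when $\chi_{ij}$ is positive definite. The first is local. If $\dot w>0$ at a nondegenerate minimum of the temperature, then $\mathcal A>0$ and both curvatures tend to $+\infty$. This covers every mass formula $M=M_1(S)+Q^2/[2c(S)]$ with $c>0$ and $dc/dS>0$, whatever the function $M_1$.

The second is global. Let $H$ be real analytic, and let $T_s$ describe a sheet of folds over a connected open set of potentials. Suppose that $T_s$ is not constant and has a local extremum. If $\chi^{ij}\partial_i\partial_jT_s$ vanished identically, the strong maximum principle~\cite{Gilbarg} would make $T_s$ constant near the extremum, and hence everywhere. So the analytic function $\mathcal A$ is nonzero on a dense open set, and both curvatures are unbounded near every point of the sheet.

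Finally, consider a point of the spinodal with $\dot\lambda=0$ and $\nabla\lambda\neq0$, again with $\chi_{ij}$ positive definite. Now $A=|\nabla\lambda|^2>0$, so both curvatures tend to $+\infty$. Together with Eq.~(\ref{criterion}), this decides the question at every point with $d\lambda\neq0$.

If also $\ddot\lambda>0$, the point is an ordinary critical point and the amplitude is universal. Let $S_1(\Phi)$ solve $\dot\lambda=0$, and put $\mu(\Phi)=\lambda(S_1,\Phi)$ and $d=|\mu|/(\sqrt T|\nabla\mu|)$. To leading order, $d$ is the distance from $\Phi^i$ to the critical surface $\mu=0$ in the metric $\chi_{ij}/T$. Eqs.~(\ref{RW}) and (\ref{RR}) give $R^Rd^2=\mu^2[1+o(1)]/(2\lambda^2)$. With $\zeta=S-S_1$ one has $T=T(S_1,\Phi)+\mu\zeta+\ddot\lambda\zeta^3/6+O(\zeta^4)$. For $\mu\to0^-$ the equal area law gives $\zeta^2=-6\mu[1+o(1)]/\ddot\lambda$, so that $\lambda/\mu\to-2$ in both coexisting phases. Therefore
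\begin{equation}
R^Rd^2\to\frac12\quad\mbox{along }S=S_1,\qquad R^Rd^2\to\frac18\quad\mbox{along the coexistence surface}.
\end{equation}
The amplitudes known for two variables~\cite{Wei,Rafiee,Hu} thus hold for any number of charges.

\section{Thermodynamic geometry of rotating $f(R)$ AdS black holes}
\label{sec:5}
Sec.~\ref{sec:3} shows that every divergence of the specific heat of these black holes is a fold with $\dot\lambda>0$. We now prove that $\chi_{ij}$ is positive definite everywhere and that $\mathcal A>0$.

For $D=4$ the state space is spanned by $S$, $J$ and $Q$. From Eq.~(\ref{H}),
\begin{equation}
\chi_{\Phi\Phi}=\frac1b\sqrt{\frac\sigma v},\qquad
\chi_{\Omega\Phi}=\frac{s\Omega\varphi\sqrt\sigma}{v^{3/2}},\qquad
\chi_{\Omega\Omega}=\frac{bs\sqrt\sigma}{2v^{5/2}}\left[v(v+\varphi^2)+s\Omega^2(v+3\varphi^2)\right].
\end{equation}
Using $v+s\Omega^2=1+s$, one finds
\begin{equation}
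\det\chi=\frac{\sigma^2(v+\varphi^2)}{2v^3}>0,
\end{equation}
so $\chi_{ij}$ is positive definite. On the spinodal $\epsilon>0$ and $z\leq s$, whence
\begin{equation}
S\dot w=\frac{2h-3z}{1+s}+\frac{\epsilon s}{v+\varphi^2}>\frac{2+s}{1+s}>1.
\end{equation}
Eq.~(\ref{law}) then gives
\begin{equation}
\mathcal A>\frac1{4S}\label{A4}
\end{equation}
on the entire spinodal.

For general $D$, put $\xi_i=\Omega_iy_i/\beta_i$, which equals $\partial\ln y_i/\partial\Omega_i$ at fixed $\rho$. Repeated indices are not summed in the rest of this section. At fixed entropy Eq.~(\ref{rho}) gives $K\,d\rho=-\sum_j\xi_jd\Omega_j$, and therefore
\begin{equation}
\chi_{ij}=\left(\frac{\partial J_i}{\partial\Omega_j}\right)_S=\frac S{2\pi}\left[y_i(1+\Omega_i\xi_i)\delta_{ij}-\frac{\cosh\rho}K\,\xi_i\xi_j\right].\label{chiD}
\end{equation}
This is a positive diagonal matrix minus a term of rank at most one. It is positive definite by the Cauchy-Schwarz inequality, because Eq.~(\ref{K}) and $\Omega_i\xi_i\geq0$ imply
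\begin{equation}
\frac{\cosh\rho}K\sum_i\frac{\xi_i^2}{y_i(1+\Omega_i\xi_i)}=\frac1K\sum_i\frac{\cosh\rho}{\beta_i}\,\frac{\Omega_i\xi_i}{1+\Omega_i\xi_i}<1.
\end{equation}

The spinodal temperature is $T_s(\Omega)=\min_\rho T(\rho,\Omega)$. Its Hessian is $T_{\Omega_i\Omega_j}-T_{\rho\Omega_i}T_{\rho\Omega_j}/T_{\rho\rho}$, where subscripts denote derivatives of $T(\rho,\Omega)$. Eq.~(\ref{rho}) gives
\begin{equation}
-2\pi P_{ij}=\frac{\cosh^2\rho}{\beta_i^3}\,\delta_{ij}+\frac{\sinh^2\rho\cosh^2\rho}{2\pi\,\partial_\rho^2T}\,\frac{\Omega_i\Omega_j}{\beta_i^3\beta_j^3}.\label{PD}
\end{equation}
By Eq.~(\ref{convex}) this matrix is positive definite, so the minimum temperature is a strictly concave function of the angular velocities. Eqs.~(\ref{law}), (\ref{chiD}) and (\ref{PD}) determine $\mathcal A$ exactly. Dropping the two rank one terms can only decrease it, so
\begin{equation}
\mathcal A\geq\frac1{4S}\sum_{i=1}^n\frac{\cosh^2\rho}{\beta_i^3\,y_i(1+\Omega_i\xi_i)}>0.\label{AD}
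\end{equation}
Equality holds at $\Omega_i=0$, where $r_+^2=(D-3)/(D-1)$ and $\mathcal A=n(D-1)/[4(D-2)S]$.

\emph{So for all charged rotating black holes (\ref{mass}), and for all black holes (\ref{KT})-(\ref{KJ}) with $|\Omega_i|<1$, the Weinhold and Ruppeiner scalar curvatures diverge at a state with $T>0$ if and only if the grand canonical specific heat diverges there. They tend to $+\infty$ on both branches, as $\mathcal A/(T-T_s)$ and $\mathcal AT_s/(T-T_s)$ respectively.}

As a check, consider the static black hole with state space $(S,Q)$, for which $\chi=\sqrt s/b$. Eqs.~(\ref{RW}) and (\ref{RR}) give
\begin{equation}
R^W=\frac2{b\sqrt s\,(1-\varphi^2-3s)^2},\qquad
R^R=\frac{9(\varphi^2+3s)(1-\varphi^2-s)}{\pi b\,(1-\varphi^2-3s)^2(1-\varphi^2+3s)}.\label{static}
\end{equation}
When $b=1$, these are the known RN-AdS curvatures~\cite{Aman1,Dolan}, up to the normalization of the entropy. Here $T_s=\sqrt{3(1-\varphi^2)}/(2\pi)$, and Eq.~(\ref{law}) gives $\mathcal A=3/[8\pi b(1-\varphi^2)^2]$, which agrees with the expansion of Eq.~(\ref{static}). The closed forms printed in Ref.~\cite{LiMo} locate the singularity correctly, but they have a third order pole. Eqs.~(\ref{RW}) and (\ref{RR}) exclude such a pole, so those forms should be replaced by Eq.~(\ref{static}).

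\section{Conclusions}
\label{sec:6}
In this paper, we have determined the grand canonical phase structure of rotating $f(R)$ AdS black holes with constant curvature. In four dimensions the specific heat diverges once when $|\Omega|l<1$ and $|\Phi|<b$, and never otherwise. For neutral black holes in any dimension it diverges once for every choice of $|\Omega_i|l<1$. Neither family has a critical point.

Moreover, we have obtained the singular part of the Weinhold and Ruppeiner curvatures at a fold for an arbitrary fundamental relation. The double pole measures the bending of the spinodal in the intensive variables. When it is absent, the simple pole involves the bending in the extensive variables as well. This gives the necessary and sufficient condition (\ref{criterion}), and the example (\ref{toy}) shows that both curvatures can indeed miss a divergence of the specific heat.

For the rotating $f(R)$ AdS black holes, the bounds (\ref{A4}) and (\ref{AD}) rule out any such cancellation. Our classification does not cover points where the adiabatic susceptibility is singular or where $d(T/C_\Phi)$ vanishes on the spinodal, neither of which occurs in these families. Since the criterion uses only the first law, it will also apply to solutions with nonconstant curvature once their thermodynamics is known.

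\begin{thebibliography}{99}
\bibitem{Felice} A. De Felice and S. Tsujikawa, Living Rev. Rel. \textbf{13}, 3 (2010).
\bibitem{Capozziello} S. Capozziello and M. De Laurentis, Phys. Rept. \textbf{509}, 167 (2011).
\bibitem{Odintsov} S. Nojiri and S. D. Odintsov, Phys. Rept. \textbf{505}, 59 (2011).
\bibitem{Moon} T. Moon, Y. S. Myung and E. J. Son, Gen. Rel. Grav. \textbf{43}, 3079 (2011).
\bibitem{Larranaga} A. Larra\~naga, Pramana \textbf{78}, 697 (2012).
\bibitem{Cembranos} J. A. R. Cembranos, A. de la Cruz-Dombriz and P. Jimeno Romero, Int. J. Geom. Meth. Mod. Phys. \textbf{11}, 1450001 (2014).
\bibitem{LiMo} G.-Q. Li and J.-X. Mo, arXiv:1605.09121.
\bibitem{Weinhold} F. Weinhold, J. Chem. Phys. \textbf{63}, 2479 (1975).
\bibitem{Ruppeiner} G. Ruppeiner, Phys. Rev. A \textbf{20}, 1608 (1979); Rev. Mod. Phys. \textbf{67}, 605 (1995).
\bibitem{Aman1} J. E. \AA man, I. Bengtsson and N. Pidokrajt, Gen. Rel. Grav. \textbf{35}, 1733 (2003).
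\bibitem{Sahay} A. Sahay, T. Sarkar and G. Sengupta, arXiv:1002.2538; arXiv:1004.1625.
\bibitem{Dolan} B. P. Dolan, arXiv:1504.02951.
\bibitem{Liu} H. Liu, H. L\"u, M. Luo and K.-N. Shao, arXiv:1008.4482.
\bibitem{Bravetti} A. Bravetti and F. Nettel, arXiv:1208.0399.
\bibitem{Mansoori1} S. A. Hosseini Mansoori and B. Mirza, arXiv:1308.1543.
\bibitem{Mansoori2} S. A. Hosseini Mansoori, B. Mirza and M. Fazel, arXiv:1411.2582.
\bibitem{Aman2} J. E. \AA man and N. Pidokrajt, Phys. Rev. D \textbf{73}, 024017 (2006).
\bibitem{Wei} S.-W. Wei, Y.-X. Liu and R. B. Mann, arXiv:1909.03887.
\bibitem{Rafiee} S. A. Hosseini Mansoori, M. Rafiee and S.-W. Wei, Phys. Rev. D \textbf{102}, 124066 (2020).
\bibitem{Hu} Y.-P. Hu \textit{et al.}, arXiv:2010.09363.
\bibitem{Zhang} S.-H. Zhang, J.-F. Zhang and X. Zhang, arXiv:2609.31144.
\bibitem{Wald} R. M. Wald, Phys. Rev. D \textbf{48}, R3427 (1993).
\bibitem{Caldarelli} M. M. Caldarelli, G. Cognola and D. Klemm, Class. Quant. Grav. \textbf{17}, 399 (2000).
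\bibitem{GLPP} G. W. Gibbons, H. L\"u, D. N. Page and C. N. Pope, J. Geom. Phys. \textbf{53}, 49 (2005).
\bibitem{GPP} G. W. Gibbons, M. J. Perry and C. N. Pope, Class. Quant. Grav. \textbf{22}, 1503 (2005).
\bibitem{Hawking} S. W. Hawking and H. S. Reall, Phys. Rev. D \textbf{61}, 024014 (1999).
\bibitem{Salamon} P. Salamon, J. Nulton and E. Ihrig, J. Chem. Phys. \textbf{80}, 436 (1984).
\bibitem{Kossowski} M. Kossowski, Proc. Amer. Math. Soc. \textbf{99}, 147 (1987).
\bibitem{Gilbarg} D. Gilbarg and N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order} (Springer, Berlin, 2001), Theorem 3.5.
\end{thebibliography}

\end{document}
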